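# A grid theorem for monadic second-order logic of order with arbitrary set predicates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bès proved that adding a non-regular cardinality relation to the weak monadic second-order logic of $(\mathbb N,<)$ makes addition and multiplication definable, and makes both the theory and finite satisfiability undecidable. We treat arbitrary predicates on finite sets. Our main theorem is a dichotomy: a class of ordered structures with set predicates either has tree decompositions of bounded width, or defines all finite grids and has an undecidable theory. This proves the analogue of Seese's conjecture for finite ordered hypergraphs and finite ordered relational structures of any arity. We also show that all of the above conclusions of Bès hold for every non-regular translation-invariant predicate, and we answer his question about a Michaux–Villemaire theorem for arbitrary predicates.

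## 1. Introduction

Fix $n\ge1$. A *structure* is a triple $M=(V,<,R)$, where $V$ is $\mathbb N$ or a nonempty initial segment $[0,q)$, and $R$ is an arbitrary set of $n$-tuples of finite subsets of $V$. Formulas belong to weak monadic second-order logic (WMSO), so set variables range over finite sets. On finite structures this is ordinary MSO.

We identify points with singletons, so relations on points are included. Finitely many predicates $R_i$ are also included, since they can be merged into $\bigvee_i(Z_i\ne\emptyset\wedge R_i(\bar X))$.

We write $M|q$ for the restriction of $M$ to $[0,q)$. The *theory* of a class is the set of sentences true in all its members. A predicate on $\mathbb N$ is *regular* if it is definable in $(\mathbb N,<)$.

### Previous results

Robinson [15], Elgot and Rabin [8] and Thomas [18] proved undecidability for expansions of $(\mathbb N,<)$ by various functions. Elgot and Rabin also found non-regular unary predicates that preserve decidability.

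Bès [2] considered *cardinality relations*, whose truth value depends only on $|X_1|,\dots,|X_n|$. He proved that every non-regular one defines $+$ and $\times$, and that the theories of $M$ and of $\{M|q:q\ge1\}$ are then undecidable.

Zetzsche, Kuske and Lohrey [21] showed that any non-regular language generates the arithmetical hierarchy under Boolean operations and rational transductions. For synchronous transductions, which are the ones available in WMSO, they showed that the outcome depends on the language. Bojańczyk, Kelmendi, Stefański and Zetzsche [4] proved that full MSO becomes undecidable after adding any non-$\omega$-regular language with a neutral letter. Their result concerns predicates on infinite sets and is not subsumed here.

For graphs there is a structural explanation of undecidability. Seese [16] conjectured that every graph class with a decidable MSO theory is interpretable in trees. Courcelle and Oum [7] proved this for MSO with a parity predicate, and hence for ordered graphs. Hliněný and Seese [12] proved an analogue for matroids representable over a fixed finite field. We do not address the original conjecture for unordered graphs; see [17, §10] for a recent discussion.

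For general set predicates, interpretability in trees is characterized by bounded *decomposition-width* (Funk, Mayhew and Newman [11]), or equivalently bounded *hyper-rankwidth* (Bojańczyk [3]). In this generality, unbounded width does not imply undecidability (see Section 7). We show that it does in the presence of a linear order.

### New results

Let $S\subseteq V$ and let $\varphi(\bar X)$ be a formula. Two tuples $\bar X,\bar X'$ of finite subsets of $S$ are *$\varphi$-equivalent* if
$$\varphi(\bar X\cup\bar Y)\iff\varphi(\bar X'\cup\bar Y)$$
for all tuples $\bar Y$ of finite subsets of $V\setminus S$. Unions are taken coordinatewise. Let $\operatorname{ind}_\varphi(S)$ be the number of equivalence classes. The *index* $\operatorname{ind}(S)$ is the larger of $\operatorname{ind}_R(S)$ and the number of maximal intervals of $S$.

A *decomposition* of a finite set $V$ is a rooted binary tree with leaf set $V$. Its *node sets* are the sets of leaves below its nodes. The *width* of a finite structure is the least $w$ such that, in some decomposition, every node set has index at most $w$. This is decomposition-width, with the order taken into account.

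For a class $\mathcal C$, let $\mathcal C^{\rm fin}$ be obtained by replacing each infinite member $M$ by all the structures $M|q$. We say that $\mathcal C$ has *bounded width* if the widths in $\mathcal C^{\rm fin}$ are bounded.

A class *defines pairing* if there is one formula $\gamma(x,y,z;\bar P)$ with the following property. For every $N$, some member has parameters $\bar P$ and $N$-element sets $A,B$ such that $\gamma$ defines an injection $A\times B\to V$. This is the coding notion of Baldwin and Shelah [1]. Such a class defines, with parameters, all finite graphs, and in particular all grids.

**Theorem A.** *For every class $\mathcal C$ of structures, the following are equivalent:*

1. *$\mathcal C$ has unbounded width;*
2. *$\mathcal C^{\rm fin}$ defines pairing;*
3. *$\mathcal C$ defines pairing.*

*If these conditions hold, the theories of $\mathcal C$ and of $\mathcal C^{\rm fin}$ are undecidable.*

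No invariance or computability assumption is made on $R$. To our knowledge, the theorem is new even for one ternary relation on points.

**Corollary 1.** *For a class $\mathcal C$ of finite structures, the following are equivalent:*

1. *$\mathcal C$ is contained in a class with a decidable theory;*
2. *$\mathcal C$ has bounded width;*
3. *a single MSO interpretation produces every member of $\mathcal C$ from some finite binary tree, labelled over a fixed finite alphabet.*

Theorem A applies even when we know very little about the predicate. For example, arbitrarily rough comparison of lengths is undecidable.

**Corollary 2.** *Let $h:\mathbb N\to\mathbb N$ be any function, and let $T\subseteq\mathbb N^3$. Suppose that, for $x<y<z$, the statement $T(x,y,z)$ is true whenever $z-y\ge h(y-x)$ and false whenever $y-x\ge h(z-y)$. Then the theories of $M=(\mathbb N,<,T)$ and of $\{M|q:q\ge1\}$ are undecidable.*

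Call a predicate $R$ on $\mathbb N$ *translation-invariant* if $R(\bar X)\iff R(\bar X+1)$ for all $\bar X$. Cardinality relations are invariant under all permutations of $\mathbb N$. The next theorem shows that invariance under translation is enough for Bès's conclusions.

**Theorem B.** *If $R$ is translation-invariant and not regular, then $+$ and $\times$ are definable in $M=(\mathbb N,<,R)$. The theories of $M$ and of $\{M|q:q\ge1\}$ are undecidable.*

Besides cardinality relations, this covers "$y-x\in P$" for every set $P$ that is not ultimately periodic. It also covers "the characteristic word of $X$ on $[x,y)$ belongs to $L$" for every non-regular language $L\subseteq\{0,1\}^*$.

The last theorem answers a question from [2, §5].

**Theorem C.** *If $R$ is any non-regular predicate, then $(\mathbb N,<,R)$ defines a non-regular predicate $R'(X)$ with one argument.*

### Method

The proofs for graphs and matroids use excluded-minor theory, which is not available for arbitrary predicates. We use the order to reduce to graphs.

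First, a cut of large index is crossed by a long definable monotone bijection. Different cuts may need different parameters, so these bijections do not yet form a definable graph. We therefore consider the rectangles of $V^2$ that contain such bijections. The main step, Lemma 5, shows that in the absence of pairing, certain extremal corners of these rectangles form a sparse definable graph. This graph detects every cut of large index.

## 2. Tools

Write $U<U'$ if every element of $U$ is smaller than every element of $U'$. Two sets are *separated* if $U<U'$ or $U'<U$. We use the following standard facts.

- A finite sequence $U_1<\dots<U_r$ of nonempty finite sets is coded by its union and its set of minima. We may therefore quantify over such sequences, and over their members.
- The transitive closure of a definable relation on a finite set of points is definable.
- Parity of cardinality is definable, as is the lexicographic order on tuples of points or finite sets.

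Let $\Sigma=\{0,1\}^n$. An $n$-tuple of subsets of a finite set $S$ is identified with a word $S\to\Sigma$.

For a formula $\beta(x,y;\bar P)$, a *$\beta$-link* between nonempty finite sets $U,U'$ is an increasing or decreasing bijection $U\to U'$ whose graph is
$$\{(x,y)\in U\times U':\beta(x,y;\bar P)\}$$
for some values of the parameters. The existence of a $\beta$-link from $U$ to $U'$ is expressible. Restrictions of $\beta$-links are $\beta$-links.

Inverses of links, and composites of a fixed number of links, are links for another fixed formula: take the intermediate sets as parameters. Links for finitely many formulas can be treated as links for one formula, using extra parameters as selectors.

We use Ramsey's theorem, its bipartite form, the Erdős–Szekeres theorem, and the classical results on MSO over words and trees [19]. We also use the following two results.

**Canonical Ramsey theorem** (Rado [14]). *For every $N$ there is $N'$ such that every function on a product of two $N'$-element sets has a restriction to a product of two $N$-element sets that is constant, or is an injective function of one argument alone, or is injective.*

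The *rank-width* of a finite graph is the least $\rho$ such that, in some decomposition of its vertex set, the adjacency matrix between each node set and its complement has rank at most $\rho$ over $\mathbb F_2$.

**Courcelle–Oum theorem** ([7], Theorem 5.6 and its proof). *If a class of finite graphs has unbounded rank-width, then some transduction in MSO with a parity predicate produces arbitrarily large square grids from it.*

That is, there are a constant $c$ and fixed formulas which, with suitable parameters, define arbitrarily large grids on subsets of $V(G)\times\{1,\dots,c\}$, for graphs $G$ in the class.

## 3. Large index gives a long link

**Lemma 1.** *There is a formula $\mu$, depending only on $n$, with the following property. For every $\ell$ there is $\ell'$ such that, in every finite structure, if $\operatorname{ind}_R(S)\ge\ell'$, then there is a $\mu$-link from an $\ell$-element subset of $S$ to a subset of $V\setminus S$.*

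*Proof.* We begin with a selection procedure. Let $\mathcal X$ be a nonempty family of words $D\to\Gamma$, where $D\subseteq V$ and $\Gamma$ is a fixed alphabet with at least two letters. Construct $w\in\mathcal X$ from left to right. At each position, choose a most frequent letter among the members that agree with $w$ so far.

Let $D'$ be the set of positions at which some member of $\mathcal X$ first differs from $w$. The number of members agreeing with $w$ so far drops only at positions in $D'$, and there by a factor of at most $|\Gamma|$. It ends at $1$. Hence
$$|D'|\ge\log_{|\Gamma|}|\mathcal X|.$$
Send $d\in D'$ to the lexicographically least member that first differs from $w$ at $d$. This is an injection $D'\to\mathcal X$. It is uniformly definable from a definition of $\mathcal X$, with $D$ and $w$ as parameters.

We apply this procedure three times.

First, apply it to the lexicographically least representatives of the $R$-equivalence classes on $S$. We obtain $A\subseteq S$, with $|A|\ge\log_{|\Sigma|}\operatorname{ind}_R(S)$, and a definable family $(\bar X_a)_{a\in A}$ of pairwise inequivalent tuples.

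For a tuple $\bar Y$ of subsets of $V\setminus S$, define its *trace* by
$$\operatorname{tr}(\bar Y)=\{a\in A:R(\bar X_a\cup\bar Y)\}.$$
The traces distinguish any two points of $A$, so there are at least $\log_2|A|$ of them. Second, apply the procedure to the family consisting of the least $\bar Y$ of each trace. We obtain $B\subseteq V\setminus S$, with $|B|\ge\log_{|\Sigma|}\log_2|A|$, and a definable family $(\bar Y_b)_{b\in B}$ with distinct traces.

Third, apply it to $\{\operatorname{tr}(\bar Y_b):b\in B\}$, viewed as a family of words $A\to\{0,1\}$. Each of these traces determines $b$. We obtain a definable injection $A'\to B$, where $A'\subseteq A$ and $|A'|\ge\log_2|B|$.

The formula defining this injection depends only on $n$, and $|A'|$ tends to infinity with $\operatorname{ind}_R(S)$. By Erdős–Szekeres, the injection is monotone on a subset of size at least $\sqrt{|A'|}$. ∎

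## 4. Without pairing, the width is bounded

Throughout this section, **$\mathcal C$ is a class of finite structures that does not define pairing**. Constants may depend on $\mathcal C$, but not on the member under consideration. We prove that $\mathcal C$ has bounded width.

### 4.1. Two consequences of the hypothesis

**Lemma 2.** *For every formula $\gamma$ and every $N$ there is $N'$ with the following property. Suppose $\gamma$, with parameters, defines a function $A\times B\to V$ in a member of $\mathcal C$, where $|A|,|B|\ge N'$. Then its restriction to some product of two $N$-element sets is constant, or is a strictly monotone function of one argument alone.*

*Proof.* Apply the canonical Ramsey theorem with a large target size. The injective outcome is excluded because $\mathcal C$ does not define pairing. Then apply Erdős–Szekeres. ∎

**Lemma 3.** *For every formula $\beta$ there is $N(\beta)\ge2$ such that no member of $\mathcal C$ contains sets $U_1<\dots<U_r$ satisfying both of the following:*

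- *$r\ge N(\beta)$ and $|U_1|\ge N(\beta)$;*
- *the undirected graph on $\{1,\dots,r\}$ that joins $i,j$ whenever there is a $\beta$-link $U_i\to U_j$ is connected.*

*Proof.* Suppose the graph is connected. Choose a spanning tree and a link for each of its edges. Transporting $\min U_1$ along the tree selects an extreme element $o_i$ of each $U_i$. Put $O=\{o_1,\dots,o_r\}$, and number the elements of each $U_i$ consecutively, starting from $o_i$.

Write $u\approx u'$ if, for some $i,j$, some $\beta$-link $U_i\to U_j$ sends $o_i$ to $o_j$ and $u$ to $u'$. Since we can quantify over the parameters of $\beta$, this relation is definable from $O$ and the sequence $(U_i)$. It preserves the numbering and contains the chosen links. The equivalence relation it generates is therefore equality of numbers, and is definable.

Now send $(o_i,u)\in O\times U_1$ to the element of $U_i$ with the same number as $u$. This is an injection, defined by a formula depending only on $\beta$. Hence $r$ and $|U_1|$ cannot both be arbitrarily large. ∎

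### 4.2. Heavy rectangles

Let $\mu$ be given by Lemma 1. Choose $\mu'$ so that $f'^{-1}\circ f$ is a $\mu'$-link whenever $f,f'$ are $\mu$-links with the same image. Fix
$$k=N(\mu').$$
A pair $(I,J)$ of intervals is *heavy* if there is a $\mu$-link from a $k$-element subset of $I$ to a subset of $J$. Heaviness is definable without parameters, and is preserved when the intervals are enlarged.

The next lemma is modelled on the exclusion of grid divisions in the theory of twin-width [6].

**Lemma 4.** *There is $m$ such that no member of $\mathcal C$ has intervals $I_1<\dots<I_m$ and $J_1<\dots<J_m$ for which all pairs $(I_i,J_j)$ are heavy.*

*Proof.* Suppose such intervals exist for arbitrarily large $m$. For each $(i,j)$, choose the lexicographically least tuple
$$x_1(i,j)<\dots<x_k(i,j),\qquad y_1(i,j)<\dots<y_k(i,j)$$
listing the domain and image of a link that witnesses heaviness. Its $2k$ entries are definable functions of $(\min I_i,\min J_j)$, with the two interval sequences as parameters.

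Apply Lemma 2 successively to these functions. We retain $k$ values of $i$ and $k$ values of $j$, on which each entry depends on at most one argument.

Since $x_t(i,j)\in I_i$, this entry depends on $i$, and hence not on $j$. Similarly, $y_t(i,j)$ does not depend on $i$. Fixing $j$, we obtain $k$ pairwise separated sets of size $k$, all with $\mu$-links to the same set. Any two of them are joined by a $\mu'$-link. This contradicts Lemma 3. ∎

### 4.3. Sparse corners

Fix a sign $\varepsilon\in\{+,-\}$. Give the first coordinate of $V^2$ its usual order. Give the second coordinate its usual order if $\varepsilon=+$, and the reverse order if $\varepsilon=-$. On $V^2$, the symbol $\le$ denotes the resulting product order.

Write $p\to p'$ if $p\le p'$ and $(I,J)$ is heavy, where $I$ and $J$ are the closed intervals spanned by the first and second coordinates of $p,p'$, respectively. Then
$$p_0\le p\to p'\le p_1\quad\Longrightarrow\quad p_0\to p_1. \tag{1}$$
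Since $k\ge2$, the relation $p\to p'$ forces a strict increase in both coordinate orders.

Consider monotone bijections $U\to U'$ of the following two kinds.

- **First kind.** The bijection pairs elements lying in the same member of a given sequence of disjoint intervals.
- **Second kind.** For fixed points $v,v'\in V$, the bijection sends $u$ to the least $u'\in U'$ with $(u,v)\to(u',v')$. We also allow the variants obtained by replacing "least" with "greatest", or by exchanging the coordinates in either pair.

There is a formula $\beta$ for which every composite of three such bijections, for either sign, is a $\beta$-link. Having fixed $\beta$, put
$$N=N(\beta),\qquad K=2\cdot4^N.$$
Write $p\to^K p'$ if there is a chain $p=p_0\to p_1\to\dots\to p_K=p'$. Define
$$E_\varepsilon=\bigcup_{p'\in V^2}\bigl\{\text{maximal elements of }\{p:p\to^K p'\}\bigr\}.$$
This is a binary relation on $V$, definable without parameters.

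**Lemma 5.** *There is $s$ such that, in every member of $\mathcal C$, the relation $E_\varepsilon$ contains no product of two $s$-element sets.*

*Proof.* Suppose there are arbitrarily large products $A\times B\subseteq E_\varepsilon$. Order $A$ and $B$ by the first and second coordinate orders. We will shrink them a bounded number of times. By starting with sufficiently large sets, we ensure that their final sizes exceed $\max(N,m)$.

For each $c\in A\times B$, choose the lexicographically least chain
$$c=p_0(c)\to p_1(c)\to\dots\to p_K(c)$$
such that $c$ is maximal in $\{p:p\to^Kp_K(c)\}$. The $2(K+1)$ coordinate functions are definable. By Lemma 2, we may assume that each is constant, or is a strictly monotone function of one argument alone.

*Step 1: every point of the chain moves with both arguments.* Let $c\le c'$ be distinct elements of $A\times B$. For every $i<K$,
$$p_i(c')\not\to p_{i+1}(c). \tag{2}$$
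Otherwise we could follow the chain of $c'$ up to index $i$ and then the chain of $c$. This would give $c'\to^Kp_K(c)$, contrary to the maximality of $c$.

It follows that $p_i(c')\not\le p_i(c)$ for all $i\le K$. Indeed, for $i<K$, the inequality would give
$$p_i(c')\le p_i(c)\to p_{i+1}(c),$$
and for $i=K$ it would give
$$p_{K-1}(c')\to p_K(c')\le p_K(c).$$
Either contradicts (1) and (2).

Take $c,c'$ differing only in their first coordinate. We see that one coordinate of $p_i(a,b)$ is a strictly increasing function $u_i(a)$ of $a$ alone, with respect to the order of that coordinate. In the same way, one coordinate is a strictly increasing function $v_i(b)$ of $b$ alone. These must be different coordinates. Thus each index $i$ has one of two *orientations*:
$$p_i(a,b)=(u_i(a),v_i(b))\qquad\text{or}\qquad p_i(a,b)=(v_i(b),u_i(a)).$$
In particular, each $p_i$ is order-preserving. Put $U_i=u_i(A)$ and $W_i=v_i(B)$.

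*Step 2: consecutive sets are linked.* Fix $b\in B$. By (1), (2) and Step 1,
$$p_i(a,b)\to p_{i+1}(a',b)\quad\Longleftrightarrow\quad a\le a'.$$
Hence $u_i(a)\mapsto u_{i+1}(a)$ is a bijection $U_i\to U_{i+1}$ of the second kind. The same holds for $W_i\to W_{i+1}$. Both statements remain true when $A$ and $B$ are shrunk.

*Step 3: any two sets are parallel or separated.* By Ramsey's theorem, we may assume that, for each $i,j$, the order type of
$$(u_i(a),u_j(a),u_i(a'),u_j(a'))$$
in $(V,<)$ is the same for all $a<a'$.

Fix $i,j$, and let $I_a$ be the closed interval with endpoints $u_i(a)$ and $u_j(a)$. These intervals are either pairwise disjoint or pairwise intersecting.

If they are pairwise disjoint, call $U_i,U_j$ *parallel*. Then $u_i(a)\mapsto u_j(a)$ is a bijection of the first kind. Each $U_i$ is parallel to itself.

Suppose instead that they pairwise intersect. By homogeneity, after possibly exchanging $i$ and $j$, we have $u_i(a)\le u_j(a)$ for all $a$. Intersection then gives $u_i(a)\le u_j(a')$ for all $a,a'$. Delete the first and last elements of $A$, once for all pairs $i,j$. Since the functions are strictly monotone, we now have $U_i<U_j$.

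Thus any two of the sets $U_i$ are parallel or separated. Arrange the same for the sets $W_i$.

*Step 4: no $N$ of the sets $U_i$ are pairwise separated.* Otherwise, extend such a family to a maximal pairwise separated family $(U_i)_{i\in\Theta}$. By Step 3, every $U_i$ is parallel to some $U_{r(i)}$ with $r(i)\in\Theta$. Take $r(i)=i$ for $i\in\Theta$. The composite
$$U_{r(i)}\longrightarrow U_i\longrightarrow U_{i+1}\longrightarrow U_{r(i+1)}$$
is a $\beta$-link. The walk $r(0),\dots,r(K)$ visits all of $\Theta$, so the link graph on $\Theta$ is connected. This contradicts Lemma 3. Likewise, no $N$ of the sets $W_i$ are pairwise separated.

*Step 5: the contradiction.* At least $4^N$ indices have the same orientation. Among them there are $i<j$ such that $U_i,U_j$ are parallel and $W_i,W_j$ are parallel. If not, colour each pair by one of the two families in which it is separated. Ramsey's theorem would then give $N$ indices contradicting Step 4.

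For this pair $i<j$, the intervals spanned by $u_i(a),u_j(a)$ are pairwise disjoint as $a$ varies. So are those spanned by $v_i(b),v_j(b)$ as $b$ varies. By (1), we have $p_i(a,b)\to p_j(a,b)$ for every $a,b$. Since $i,j$ have the same orientation, these two families of intervals, taken in the appropriate order, contradict Lemma 4. ∎

### 4.4. The decomposition

For $M\in\mathcal C$, define a graph $G(M)$ on $V$. Distinct points $x,y$ are adjacent if $|x-y|=1$, or if $(x,y)$ or $(y,x)$ belongs to $E_+\cup E_-$. This graph is defined by a fixed formula. By Lemma 5 and the bipartite Ramsey theorem, there is $t$ such that no $G(M)$ contains the complete bipartite graph with $t$ vertices on each side as a subgraph.

**Lemma 6.** *The graphs $G(M)$ have bounded rank-width.*

*Proof.* Suppose not. Parity is definable from the order, so by the Courcelle–Oum theorem, fixed formulas define arbitrarily large square grids on subsets of $V\times\{1,\dots,c\}$ in members of $\mathcal C$.

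In a grid, mark the odd rows and the odd columns by parameters. Horizontal and vertical edges are then definable, and hence so are rows and columns. Send a vertex $a$ of the first column and a vertex $b$ of the first row to the intersection of the row of $a$ with the column of $b$. This is a definable injection.

By the pigeonhole principle and the bipartite Ramsey theorem, on a large subproduct each of the two arguments, and the value, lies in a fixed copy of $V$. One choice of these three copies occurs for arbitrarily large subproducts. Translating the definition back to $M$ shows that $\mathcal C$ defines pairing, a contradiction. ∎

**Proposition 7.** *The class $\mathcal C$ has bounded width.*

*Proof.* Let $\rho$ bound the rank-widths. Fix $M\in\mathcal C$ and a decomposition of $G(M)$ witnessing this bound. Let $S$ be a node set, and put $d=t2^\rho$.

There is no matching of $d$ edges between $S$ and its complement. Indeed, the adjacency matrix has at most $2^\rho$ distinct rows. In such a matching, $t$ of the endpoints in $S$ would have equal rows. Together with their partners, they would form the excluded complete bipartite graph.

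Since consecutive points are adjacent, it follows that $S$ and its complement have at most $2d$ maximal intervals in total.

Suppose $\operatorname{ind}_R(S)$ is sufficiently large in terms of $d,k,K$. By Lemma 1 and the pigeonhole principle, there are intervals $I\subseteq S$ and $J\subseteq V\setminus S$, and a $\mu$-link whose graph consists of $dkK+1$ points of $I\times J$. Choose $\varepsilon$ according to whether the link is increasing or decreasing. Its points then form a chain
$$e_0<e_1<\dots<e_{dkK},$$
and $e_i\to e_{i+k}$ whenever both points exist.

For $0\le j<d$, choose a maximal $c_j\ge e_{jkK}$ satisfying $c_j\to^Ke_{(j+1)kK}$. Then $c_j\in E_\varepsilon\cap(I\times J)$. Moreover, $c_j$ is strictly below $e_{(j+1)kK}$ in both coordinate orders. Hence $c_0,\dots,c_{d-1}$ have distinct first coordinates and distinct second coordinates. They form a matching of $d$ edges across $S$, which is impossible.

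Thus $\operatorname{ind}(S)$ is bounded independently of $M$ and $S$. ∎

## 5. Proof of Theorem A and its corollaries

We need the standard composition lemma; compare [5, 11].

**Lemma 8.** *For every formula $\varphi$ and every $w$ there is $c$ such that, in every structure, $\operatorname{ind}(S)\le w$ implies $\operatorname{ind}_\varphi(S)\le c$.*

*Proof.* Use set variables only, with atomic formulas $X\subseteq Y$, $X<Y$, "$X$ is a singleton", and $R(\bar X)$. For $X<Y$, the class of a pair of subsets of $S$ is determined by the truth value of $X<Y$ and by which maximal intervals of $S$ each set meets. The other atomic cases are immediate.

Negation preserves the number of classes, and conjunction at most multiplies the numbers. For $\exists Z\,\varphi$, the class of $\bar X$ is determined by the set of $\varphi$-classes of $(\bar X,Z)$, as $Z$ ranges over the finite subsets of $S$. ∎

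### Proof of Theorem A

The implication (1)⇒(2) is Proposition 7, applied to $\mathcal C^{\rm fin}$. For (2)⇒(3), relativize the pairing formula to a finite initial segment given as a parameter.

For (3)⇒(1), suppose that $\mathcal C$ has width at most $w$. We claim that, for every $M\in\mathcal C$ and every finite $W\subseteq V$ with $|W|\ge2$, there is $S\subseteq V$ such that
$$\operatorname{ind}(S)\le w,\qquad \tfrac13|W|\le|S\cap W|\le\tfrac23|W|. \tag{3}$$

If $M$ is finite, descend a decomposition of width at most $w$, always choosing a child that contains at least half of the remaining points of $W$. Stop at the first node containing at most $2|W|/3$ of them.

If $M$ is infinite, choose such a set $S_q$ in $M|q$ for every large $q$. Let $S$ be the pointwise limit of a subsequence. It satisfies the cardinality inequalities in (3). If it had $w+1$ maximal intervals or $w+1$ inequivalent tuples, this would be witnessed inside a finite initial segment. The same would then hold for some $S_q$. This proves the claim.

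Now suppose a fixed formula defines an injection $\pi:A\times B\to V$, where $|A|=|B|=N\ge2$. View its image $W$ as an $N\times N$ array, and choose $S$ as in (3). Call a row or column *split* if it meets both $S$ and its complement.

If some column is not split, all unsplit rows lie on the same side as that column. By (3), at least $N/3$ rows are then split. In every case, therefore, at least $N/3$ rows or at least $N/3$ columns are split. Suppose it is rows.

Choose $z_i\in S$ and $z_i'\notin S$ in the $i$th split row. A fixed formula $\varphi(z,z';\bar P)$ expresses that two points lie in the same row. The tuples $(\{z_i\},\emptyset,\bar P\cap S)$ are pairwise $\varphi$-inequivalent, as witnessed by the tuples $(\emptyset,\{z_i'\},\bar P\setminus S)$. Lemma 8 bounds $N$. Hence $\mathcal C$ does not define pairing.

It remains to show that a class defining pairing, by a formula $\gamma$, has an undecidable theory. Given a first-order sentence $\theta$ about one binary relation, let $\theta^*$ say that there are parameters, nonempty sets $A,B$, and sets $Y,Z$ such that:

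- $\gamma$ defines an injection $\pi:A\times B\to V$;
- $\pi^{-1}(Y)$ is the graph of a bijection $f:A\to B$;
- $\theta$ holds on $A$ with the relation $\{(a,a'):\pi(a,f(a'))\in Z\}$.

Then $\theta^*$ holds in some member of the class if and only if $\theta$ has a finite model. The latter problem is undecidable by Trakhtenbrot's theorem [20]. ∎

### Proof of Corollary 1

The implication (1)⇒(2) follows from Theorem A.

For (2)⇒(3), take a decomposition of bounded width. At each node, number the equivalence classes for $R(\bar X)$ and for $X<Y$. By Lemma 8, boundedly many numbers suffice. The class of a tuple at a node is determined by the classes of its restrictions to the two children: replace the restrictions by equivalent ones, one at a time.

Label each inner node with the resulting tables and each leaf with the classes of its possible tuples. At the root, also record which classes satisfy the formulas. Fixed tree automata now evaluate $R$ and $<$ on the leaves, so both are MSO-definable in the labelled tree.

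For (3)⇒(1), take all outputs of the interpretation in which $<$ is a linear order on a nonempty domain. Their theory reduces to the decidable MSO theory of finite labelled binary trees. ∎

### Proof of Corollary 2

Enlarging $h$ weakens the hypothesis, so assume $h(d)>d$ for all $d$. By Theorem A, it suffices to show that the structures $M|q$ have unbounded width. Suppose their widths are at most $w$. Put $r=2w+1$, and define
$$\ell_0=1,\qquad \ell_{i+1}=h^{r}(r\ell_i+1),$$
where the exponent denotes iteration.

Take $q>3r\ell_{r+1}$, and choose $S$ as in (3) for $W=[0,q)$ in $M|q$. Call the maximal intervals of $S$ and of its complement *blocks*. There are at most $r$ blocks, and each side has one of length greater than $\ell_{r+1}$.

For some $i\le r$, no block length lies in $(\ell_i,\ell_{i+1}]$. Consequently, there are blocks $I<J$ on opposite sides, both longer than $\ell_{i+1}$, with at most $r\ell_i$ points between them.

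Put $y=\max I$ and $d_j=h^j(r\ell_i+1)$. For $0\le j\le w$, set
$$x_j=y-d_{2j}\in I,\qquad z_j=y+d_{2j+1}\in J.$$
The hypothesis gives $T(x_j,y,z_{j'})\iff j\le j'$. This matrix has $w+1$ distinct rows and $w+1$ distinct columns. Whichever of $I,J$ lies in $S$, we obtain $\operatorname{ind}(S)\ge w+1$, a contradiction. ∎

## 6. Proofs of Theorems B and C

Let $M=(\mathbb N,<,R)$, with $R$ not regular. Let $L\subseteq\Sigma^*$ consist of the words whose associated tuples belong to $R$. Appending the zero letter $\mathbf 0$ does not affect membership in $L$. By the Büchi–Elgot–Trakhtenbrot theorem, $L$ is not regular. As in [2, 21], we use the definability of its Myhill–Nerode equivalence.

Let $Q_m$ be the set of Myhill–Nerode classes represented by words of length $m$. Let $g(m)$ be the least $\ell$ such that any two inequivalent words of length $m$ are distinguished by a suffix of length $\ell$. This exists because suffixes can be padded with zeros. The function $m\mapsto m+g(m)$ is definable in $M$, and
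$$|Q_m|\le2^{|\Sigma|^{g(m)}}. \tag{4}$$

### Proof of Theorem B

Translation invariance says that $\mathbf 0u\in L\iff u\in L$. Thus $\mathbf 0u$ is equivalent to $u$. It follows that $Q_m\subseteq Q_{m+1}$ and that $g$ is nondecreasing. Since $L$ has infinitely many classes, (4) shows that $g$ is unbounded.

For each $t$, translation by $t$ is an isomorphism from $M$ onto its restriction to $[t,\infty)$. Relativizing a formula to $[t,\infty)$ therefore defines the translate of its relation, uniformly in $t$. In particular, the function
$$(x,y)\mapsto y+g(y-x)\qquad(x\le y)$$
is definable. So is the relation $y-x\in D$, where
$$D=\{m\ge1:g(m)>g(m-1)\}.$$

**Claim.** *There are $c\ge1$ and a formula $\beta$ such that every nonempty finite $X\subseteq c\mathbb N$ begins an infinite sequence $X=X_0<X_1<\cdots$ with a $\beta$-link from each term to the next.*

Suppose first that, for some $c\ge1$, we have $g(m+c)>g(m)$ for all $m$. Put $y=\max X+1$. The map $x\mapsto y+g(y-x)$ is strictly decreasing on $X$. Let $X_1$ be its image.

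The definable function $F(m)=m+g(m)+1$ is strictly increasing, and $X_1\subseteq[y,F(y))$. For $i\ge1$, put
$$X_{i+1}=F(X_i)\subseteq[F^i(y),F^{i+1}(y)).$$
This gives the required sequence.

Otherwise, $D$ is infinite and has arbitrarily long gaps. Take $c=1$. Given $X$, put $a=\max X$, and choose $d\in D$ such that $d>a$ and $D\cap[d-a,d)=\emptyset$. For $x\in X$, the least $y\ge d$ with $y-x\in D$ is $x+d$. A fixed formula, with parameter $d$, therefore links $X$ to $X+d$, and $X<X+d$. Repeating this step proves the claim.

By relativization and composition with the successor function, there is a formula $\beta^*$ with the following property. Whenever there is a $\beta$-link $U\to U'$, there are, for every $t$, $\beta^*$-links
$$U+t\longrightarrow U'+t,\qquad U+t\longrightarrow U'+t+1.$$

Write $Y\leadsto Z$ if there is a sequence $Y=Z_0<\dots<Z_r=Z$ of nonempty finite sets, with $r\ge0$ and a $\beta^*$-link from each term to the next. This relation is definable, and it implies $|Y|=|Z|$.

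Take $X$ as in the claim, let $a\le a'$, and put $r=a'-a$. The two sequences
$$(X_i+a+i)_{0\le i\le r}\qquad\text{and}\qquad(X_i+a')_{0\le i\le r}$$
show that
$$X+a\leadsto X_r+a'\qquad\text{and}\qquad X+a'\leadsto X_r+a'. \tag{5}$$

For $a\le b$, let $P(a,b)=(a+c\mathbb N)\cap[a,b]$. This set is definable from $a,b$, and has $\lfloor(b-a)/c\rfloor+1$ elements. By (5), for $a\le b$ and $a'\le b'$, the equality $b-a=b'-a'$ is equivalent to
$$b-a\equiv b'-a'\pmod c\quad\wedge\quad\exists Z\,\bigl(P(a,b)\leadsto Z\ \wedge\ P(a',b')\leadsto Z\bigr).$$
The congruence is definable from the order. Thus equality of differences is definable, and so is addition.

Multiplication follows in the classical way [15]. For $x\ge1$, we have $x\mid y$ if and only if $y$ belongs to a finite set in which every nonzero element is $x$ plus another element. The least positive common multiple of $x$ and $x+1$ is $x^2+x$. This defines squaring, and $2xy=(x+y)^2-x^2-y^2$ defines multiplication.

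Finally, $M$ now defines pairing. Both undecidability statements follow from Theorem A. ∎

### Proof of Theorem C

Suppose first that $|Q_m|$ is unbounded. By (4), so is $g$. The family
$$R'=\bigl\{\{m,m+g(m)+1\}:m\in\mathbb N\bigr\}$$
is definable in $M$. If it were regular, we could pump the second block of zeros in $0^m10^{g(m)}1$ for large $g(m)$. This would give two members of $R'$ with the same minimum, which is impossible.

Now suppose that $|Q_m|$ is bounded. We use the minimal automaton with advice, as in [10, 13]. Number the classes in $Q_m$ in the order of their lexicographically least representatives of length $m$. Let $\tau_m$ record, in terms of these numbers, which classes are accepting and the transition map $Q_m\times\Sigma\to Q_{m+1}$.

There are finitely many possible records $\tau$. Each set $P_\tau=\{m:\tau_m=\tau\}$ is definable in $M$, by quantifying over the boundedly many representatives. Conversely, $R$ is definable from $<$ and the sets $P_\tau$: guess a run and check its transitions and its final state. Since $R$ is not regular, some $P_\tau$ is not regular. Take $R'=\{\{m\}:m\in P_\tau\}$. ∎

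## 7. Limits of the results

**The order cannot be removed from Theorem A.** Consider unordered finite sets with the predicate $|X|=|Y|$. The number of equivalence classes on $S$ is at least $\min(|S|,|V\setminus S|)$, so the decomposition-width is unbounded. Nevertheless, the theory is decidable [9].

**Bounded width does not imply decidability.** Every unary predicate on points gives bounded width, including a nonrecursive one. This is why Corollary 1 refers to containment in a class with a decidable theory.

**Unbounded width does not imply that addition is definable.** Let $R(x,y,z)$ hold if, for some $i$, all three points lie in $[2^i,2^{i+1})$ and $x+y=z+2^i$. These blocks are arbitrarily long initial segments with addition. Since addition is injective on $[0,N)\times\{0,N,\dots,(N-1)N\}$, the structure defines pairing.

However, each set $[0,2^i)$ has index at most $3$, whereas the graph of addition has at least $2^i$ equivalence classes on it. By Lemma 8, addition is not definable. Thus the definability conclusion of Theorem B does not extend to all predicates of unbounded width.
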